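# Milnor's torsion–zeta identity for arbitrary endomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein and Malkiewich lifted Milnor's identity $\zeta(t^{-1})\tau(t)=t^{\chi}$ to higher $K$-theory, for endomorphisms over a ring that are annihilated by a monic central polynomial. We prove it for all endomorphisms in any stable ∞-category, twisted by any exact endofunctor, and for every localizing invariant. We also show that the zeta function is an equivalence, and that the identity gives the coordinates of the torsion in a canonical splitting. The targets are derived localizations, and this cannot be avoided: over an explicit one-relator algebra, torsion with values in any ordinary ring has a kernel of infinite rank in every positive degree. Over a field, we determine exactly what is lost by expanding the zeta function as a power series.

## 1. Introduction

### 1.1. Previous results

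Let $A$ be a ring and $S\subset A[t]$ a multiplicative set of monic central polynomials containing $t$. Let $T\subset A[s]$ consist of the reversed polynomials $s^{\deg p}p(1/s)$, $p\in S$. Let $\mathrm{End}^S_A$ be the category of endomorphisms $f$ of finitely generated projective modules that are annihilated by an element of $S$.

* **Klein and Malkiewich** [KM, Thm. 5.1] generalize Milnor's identity [Mi]. The automorphisms $t-f$, $(1-t^{-1}f)^{-1}$ and $t$ define maps $K(\mathrm{End}_A^S)\to\Omega K(A[t]_S)$, and the first two add up to the third. They also show that the torsion $t-f$ splits the boundary map [KM, Thm. B.1].
* **Grayson** [Gr] proved $\Omega K(A[s]_T)\simeq\Omega K(A)\times\widetilde K(\mathrm{End}^S_A)$. **Levikov** [Le] proved a version for $S$-torsion endomorphisms of spaces. It is expected, but not proved, in [KM, Rem. A.2] that the zeta function gives Grayson's splitting.
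* Without the hypothesis on $f$, **Ranicki** [R, Ch. 10] proved $K_1(\Sigma^{-1}A[s])\cong K_1(A)\oplus\widetilde K_0(\mathrm{End}_A)$. Here $\Sigma^{-1}A[s]$ is the Cohn localization at the matrices that are invertible at $s=0$. **Sheiham** [Sh] showed that passing to $A[[s]]$ can lose information. **Ranicki and Sheiham** [RS] extended the splitting to higher degrees, assuming that the Cohn localization is stably flat.
* For *nilpotent* twisted endomorphisms, splitting theorems for all localizing invariants are due to **Land and Tamme** [LT] and **Kirstein and Kremer** [KK].

The hypothesis in [KM] is restrictive for noncommutative rings. Over the integral group ring of a nonabelian free group, multiplication by a generator satisfies no monic central polynomial. Moreover, a self-map that acts nontrivially on the fundamental group induces a twisted endomorphism, which [KM] does not cover.

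### 1.2. Setting

From now on, *category* means small, idempotent complete, stable ∞-category, and functors between categories are exact. Quotients are idempotent completed Verdier quotients. To *invert* a set of morphisms is to take the quotient by the thick subcategory generated by their cofibres.

A *localizing invariant* $E$ is a spectrum-valued functor that sends each sequence $\mathcal A\to\mathcal B\to\mathcal B/\mathcal A$ to a fibre sequence. Examples are nonconnective $K$-theory, THH and TC [BGT]. We use the same symbol for a functor and its image under $E$.

Fix a category $\mathcal C$ and a functor $\alpha:\mathcal C\to\mathcal C$, not necessarily invertible. Let $\mathrm{End}(\mathcal C,\alpha)$ be the category of pairs $(X,\ f:X\to\alpha X)$. Put $U(X,f)=X$ and $z(X)=(X,0)$.

Fix a thick subcategory $\mathcal S\subset\mathrm{End}(\mathcal C,\alpha)$ containing $z(\mathcal C)$. The main case is $\mathcal S=\mathrm{End}(\mathcal C,\alpha)$. We have $E(\mathcal S)=E(\mathcal C)\oplus\widetilde E(\mathcal S)$, where $\widetilde E(\mathcal S)$ is the fibre of $U$.

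We use four categories, whose existence is shown in §3.

* $\mathcal C[s]$ is the universal category with a functor $i$ from $\mathcal C$ and a natural map $s:i\alpha\to i$.
* $\mathcal C[t]$ is the universal category with a functor $i$ from $\mathcal C$ and a natural map $t:i\to i\alpha$.
* $\mathcal C[s]_{\mathcal S}$ is obtained by inverting $1-sf:iX\to iX$ for all $(X,f)\in\mathcal S$.
* $\mathcal C[t]_{\mathcal S}$ is obtained by inverting $t-f:iX\to i\alpha X$ for all $(X,f)\in\mathcal S$.

In the last category $t=t-0$ is invertible, and so is $1-t^{-1}f=t^{-1}(t-f)$. Thus $s\mapsto t^{-1}$ defines a functor $\iota:\mathcal C[s]_{\mathcal S}\to\mathcal C[t]_{\mathcal S}$.

For a category $\mathcal B$ under $\mathcal C$, put $E^{\rm rel}(\mathcal B)=\mathrm{fib}(E\mathcal C\to E\mathcal B)$. A natural equivalence $\theta$ between objects induced from $\mathcal C$ has a torsion class $[\theta]$ with values in $E^{\rm rel}$ (§2). We define
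$$
\begin{aligned}
\tau&=[t-f]&&:E(\mathcal S)\to E^{\rm rel}(\mathcal C[t]_{\mathcal S}),\\
\zeta&=-[1-sf]&&:E(\mathcal S)\to E^{\rm rel}(\mathcal C[s]_{\mathcal S}),\\
\mathbf t&=[t]&&:E(\mathcal C)\to E^{\rm rel}(\mathcal C[t]_{\mathcal S}).
\end{aligned}
$$
Relative terms are needed because $t-f$ is not an automorphism when $\alpha\ne\mathrm{id}$.

### 1.3. New results

**Theorem A.** *For all $\mathcal C,\alpha,\mathcal S,E$ as above, the following hold.*

**(a)** *Milnor's identity holds: $\tau+\iota\zeta\simeq\mathbf t\,U$.*

**(b)** *The zeta function is an equivalence $\zeta:\widetilde E(\mathcal S)\to E^{\rm rel}(\mathcal C[s]_{\mathcal S})$.*

**(c)** *The map $(\tau,\mathrm{can}):E(\mathcal S)\oplus E^{\rm rel}(\mathcal C[t])\to E^{\rm rel}(\mathcal C[t]_{\mathcal S})$ is an equivalence.*

**(d)** *The map*
$$(\mathbf t,\iota,\mathrm{can}):E(\mathcal C)\oplus E^{\rm rel}(\mathcal C[s]_{\mathcal S})\oplus E^{\rm rel}(\mathcal C[t])\longrightarrow E^{\rm rel}(\mathcal C[t]_{\mathcal S})$$
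*is an equivalence, under which $\tau$ has coordinates $(U,-\zeta,0)$. In particular, Milnor's identity characterizes $\zeta$.*

**(e)** *If $\alpha=\mathrm{id}$, then $\tau,\zeta,\mathbf t$ lift canonically from $E^{\rm rel}$ to $\Omega E$. The lifts satisfy* (a), *and $\zeta$ and $\tau$ give equivalences*
$$\Omega E(\mathcal C)\oplus\widetilde E(\mathcal S)\simeq\Omega E(\mathcal C[s]_{\mathcal S}),\qquad \Omega E(\mathcal C[t])\oplus E(\mathcal S)\simeq\Omega E(\mathcal C[t]_{\mathcal S}).$$

In §4 we recover the main theorem of [KM] as a special case and obtain the splitting by $\zeta$ expected there. The nilpotent situation of [LT, KK] is the smallest possible $\mathcal S$.

For a ring spectrum $R$, take $\mathcal C=\mathrm{Perf}(R)$, $\alpha=\mathrm{id}$ and $\mathcal S=\mathrm{End}_R:=\mathrm{End}(\mathcal C,\mathrm{id})$. The two localized categories are the perfect modules over ring spectra that we call $R\{s\}$ and $R(t)$. Part (e) gives natural isomorphisms
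$$
\begin{aligned}
K_{n+1}(R\{s\})&\cong K_{n+1}(R)\oplus\widetilde K_n(\mathrm{End}_R),\\
K_{n+1}(R(t))&\cong K_{n+1}(R[t])\oplus K_n(\mathrm{End}_R)
\end{aligned}\tag{1}
$$
for every $R$ and every $n\in\mathbb Z$. So the torsion is always split injective.

The next theorem shows that ordinary rings, as used in [KM] and [RS], cannot serve as targets for such a result.

**Theorem B.** *Let $A=\mathbb Z[b]\langle a,x,y\rangle/(ba)$, with $b$ central. For every $n\geq1$ there is a free abelian subgroup $H_n\subset\widetilde K_n(\mathrm{End}_A)$ of infinite rank with the following property. Let $\Gamma$ be any ring, or any ring spectrum with $\pi_n\Gamma=0$.*

* *If $A[t]\to\Gamma$ inverts $t-f$ for all square matrices $f$ over $A$, then the torsion $K_n(\mathrm{End}_A)\to K_{n+1}(\Gamma)$ vanishes on $H_n$.*
* *If $A[s]\to\Gamma$ inverts all the matrices $1-sf$, then the zeta function $K_n(\mathrm{End}_A)\to K_{n+1}(\Gamma)$ vanishes on $H_n$.*

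*Moreover $\pi_nA\{s\}\neq0$ for all $n\ge1$, and $\Sigma^{-1}A[s]$ is not stably flat.*

Thus the hypothesis in [RS] is not automatic. Other Cohn localizations that are not stably flat were constructed in [NRS].

Finally we return to Milnor's setting, where the coefficients form a field and the zeta function is a power series.

**Theorem C.** *For any field $\mathbb F$ and any $n\geq0$, the kernel of the power series zeta function $\hat\zeta:\widetilde K_n(\mathrm{End}_{\mathbb F})\to K_{n+1}(\mathbb F[[s]])$ consists exactly of the elements of finite order.*

The proof of Theorem A uses the projective line method of Quillen and Grayson. We model the projective line by an oriented fibre product, as in [LT, KK]. The idea of detecting a class by traces at the finite stages of a direct limit, used for Theorem B, comes from Sheiham's degree zero argument [Sh].

## 2. Torsion classes

For a functor $q:\mathcal A\to\mathcal B$, write $E[q]=0\times_{E\mathcal B}E\mathcal A$ for the fibre of $E(q)$.

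Let $F,G:\mathcal X\to\mathcal A$ be functors and $\theta:qF\to qG$ a natural equivalence. Then $\theta$ is a path in the space of functors $\mathcal X\to\mathcal B$. Applying $E$ to $(F,\theta,G)$ gives a map
$$E\mathcal X\to E\mathcal A\times_{E\mathcal B}E\mathcal A .$$
The target is the direct sum of the diagonal copy of $E\mathcal A$ and of $E[q]$. Let $d$ be the projection to $E[q]$, and define
$$[\theta]=[\theta]_q:E\mathcal X\to E[q]$$
to be the composite. This construction is natural in $\mathcal X$ and in $q$. The maps of §1.2 are the case $q=i$.

If $F=G$, then $\theta$ gives a loop in $\mathrm{Map}(E\mathcal X,E\mathcal B)$ based at $E(qF)$. Translating it to the base point $0$ gives $\langle\theta\rangle:E\mathcal X\to\Omega E\mathcal B$. This translation subtracts a diagonal element, so $\langle\theta\rangle$ lifts $[\theta]$ along $\Omega E\mathcal B=0\times_{E\mathcal B}0\to E[q]$.

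For $K$-theory, the loop is the homotopy that a natural isomorphism induces on the $S_\bullet$-construction. This is the coassembly construction of [KM, §2].

**Lemma 2.1.** *For composable natural equivalences, $[\theta'\theta]=[\theta']+[\theta]$. For automorphisms, $\langle\theta'\theta\rangle=\langle\theta'\rangle+\langle\theta\rangle$.*

*Proof.* The pair $(\theta,\theta')$ defines a map to $E\mathcal A\times_{E\mathcal B}E\mathcal A\times_{E\mathcal B}E\mathcal A$. Let $d_{jk}$ be $d$ applied to the factors $j,k\in\{0,1,2\}$. The triple product is the sum of the diagonal and of two copies of $E[q]$, in positions $1$ and $2$. On these three summands, $(d_{01},d_{12},d_{02})$ equals $(0,0,0)$, $(1,-1,0)$ and $(0,1,1)$. Hence $d_{02}=d_{01}+d_{12}$.

The second statement holds because translation is a homomorphism on fundamental groups. ∎

**Lemma 2.2.** *Let $q:\mathcal A\to\mathcal A/\mathcal K$ be the quotient by a thick subcategory. Let $\theta:F\to G$ be a natural map of functors $\mathcal X\to\mathcal A$ whose cofibre takes values in $\mathcal K$. Under the canonical equivalence $E\mathcal K\simeq E[q]$, we have $[q\theta]_q=E(\mathrm{cofib}\,\theta)$.*

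*Proof.* By naturality we may assume that $\mathcal X$ is the category of arrows of $\mathcal A$ with cofibre in $\mathcal K$, and that $\theta$ is tautological. The source functor $\mathcal X\to\mathcal A$ has the fully faithful left adjoint $Y\mapsto\mathrm{id}_Y$. Its kernel is $\mathcal K$, embedded by $Y\mapsto(0\to Y)$. Thus $E\mathcal X=E\mathcal A\oplus E\mathcal K$.

On the first summand both sides are zero. On the second, both sides are the canonical map $E\mathcal K\to E[q]$. ∎

## 3. Proof of Theorem A

### 3.1. The projective line

Put $\beta=\mathrm{id}\oplus\alpha$. Let $\mathcal P$ be the category of triples $(X,Y,\phi:X\to\beta Y)$ with $X,Y\in\mathcal C$. Define functors $\mathcal C\to\mathcal P$ by
$$LX=(\Omega X,0,0),\qquad OY=(0,Y,0),\qquad JY=(\beta Y,Y,\mathrm{id}).$$

There is a natural cofibre sequence $OY\to(X,Y,\phi)\to\Sigma LX$. Rotating it gives a natural map $LX\to OY$ with cofibre $(X,Y,\phi)$. For the object $JY$, call this map $w_Y:L\beta Y\to OY$. Naturality along $(\phi,\mathrm{id}):(X,Y,\phi)\to JY$ gives a natural equivalence
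$$(X,Y,\phi)\simeq\mathrm{cofib}\big(w_Y\circ L\phi:LX\to OY\big).\tag{2}$$
Write $w=(u,v)$, with $u:L\to O$ and $v:L\alpha\to O$.

The next lemma is a case of the known agreement of lax limits and lax colimits for stable categories [CDW].

**Lemma 3.1.** *For every category $\mathcal D$, the assignment $H\mapsto(HL,HO,Hw)$ identifies functors $\mathcal P\to\mathcal D$ with triples $(F_1,F_0,w')$, where $F_1,F_0:\mathcal C\to\mathcal D$ and $w':F_1\beta\to F_0$.*

*Proof.* Send a triple to the functor $H(X,Y,\phi)=\mathrm{cofib}(w'_Y\circ F_1\phi)$. By (2), applying this to the triple of a given functor returns that functor.

Conversely, the functor $H$ of a triple satisfies $HO\simeq F_0$ and $H\Sigma L\simeq\Sigma F_1$. It carries $O\to J\to\Sigma L\beta$ to $F_0\to\mathrm{cofib}(w')\to\Sigma F_1\beta$. Rotating identifies $Hw$ with $w'$. All these identifications are natural in the data. ∎

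Comparing universal properties, we obtain
$$
\begin{aligned}
\mathcal C[s]&=\mathcal P[u^{-1}],&&i=L,&&s=u^{-1}v,\\
\mathcal C[t]&=\mathcal P[v^{-1}],&&i=L,&&t=v^{-1}u.
\end{aligned}
$$

Define $j:\mathcal S\to\mathcal P$ by $j(X,f)=(X,X,(1,-f))$. This functor is fully faithful, because the same formula identifies $\mathrm{End}(\mathcal C,\alpha)$ with the full subcategory of $\mathcal P$ where the first component of $\phi$ is invertible. By (2),
$$j(X,f)\simeq\mathrm{cofib}(u-v\circ Lf),\qquad jz\simeq\mathrm{cofib}(u).\tag{3}$$
After localization we have natural factorizations
$$u-v\circ Lf=u\circ(1-sf)\ \text{ in }\mathcal C[s],\qquad u-v\circ Lf=v\circ(t-f)\ \text{ in }\mathcal C[t].\tag{4}$$

**Lemma 3.2.** *Put $j'=\mathrm{cofib}(t-f)$. In each of the sequences*
$$\mathcal S\xrightarrow{\,j\,}\mathcal P\xrightarrow{\,q\,}\mathcal C[s]_{\mathcal S},\qquad \mathcal S\xrightarrow{\,j'\,}\mathcal C[t]\xrightarrow{\,q'\,}\mathcal C[t]_{\mathcal S},$$
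*the first functor is fully faithful and the second is the quotient by its image.*

*Proof.* Since $\mathcal S$ contains $z(\mathcal C)$, formulas (3) and (4) show that killing $j\mathcal S$ is the same as inverting $u$ and then all the maps $1-sf$. This proves the claim for the first sequence.

For the second, only full faithfulness needs proof. By (4), $j'$ is $j$ followed by the quotient $\mathcal P\to\mathcal C[t]$. The kernel of this quotient is generated by the objects
$$\mathrm{cofib}(v_Y)=(\alpha Y,Y,(0,1)).$$
The mapping spectrum from $j(X,f)$ to this object is the fibre of
$$
\begin{aligned}
\hom(X,\alpha Y)\oplus\hom(X,Y)&\longrightarrow\hom(X,Y)\oplus\hom(X,\alpha Y),\\
(g_1,g_0)&\longmapsto(-g_0,\ g_1+\alpha(g_0)f).
\end{aligned}
$$
This map is triangular with invertible diagonal terms, so its fibre vanishes. Thus $j\mathcal S$ is left orthogonal to the kernel. Mapping spectra out of such objects are unchanged in the quotient [NS, Thm. I.3.3]. ∎

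### 3.2. Conclusion of the proof

**(a)** In $\mathcal C[t]_{\mathcal S}$ we have $t-f=t\circ(1-t^{-1}f)$, naturally in $(X,f)$. Lemma 2.1 gives $\tau=\mathbf tU-\iota\zeta$.

**(b)** The functor $(X,Y,\phi)\mapsto Y$ has the fully faithful left adjoint $O$ and has kernel $L\mathcal C$. It therefore identifies the cofibre of $E(L)$ with $E\mathcal C$. Its composite with $j$ is $U$. By Lemma 3.2, the fibre sequence $E[qL]\to E[q]\to\mathrm{cofib}\,E(L)$ takes the form
$$E^{\rm rel}(\mathcal C[s]_{\mathcal S})\xrightarrow{\ \partial\ }E(\mathcal S)\xrightarrow{\ U\ }E(\mathcal C).$$
So $\partial$ is an equivalence onto the summand $\widetilde E(\mathcal S)$.

By (4) and Lemma 2.1,
$$[u-v\circ Lf]_q=[u]_q+[1-sf]_q$$
as maps $E(\mathcal S)\to E[q]\simeq E(\mathcal S)$. By (3) and Lemma 2.2, the left side is the identity and $[u]_q=zU$. By naturality, $[1-sf]_q=-\partial\zeta$. Hence
$$\partial\zeta=zU-\mathrm{id}.\tag{5}$$
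On $\widetilde E(\mathcal S)$, therefore, $\zeta=-\partial^{-1}$.

**(c)** The composite $\mathcal C\to\mathcal C[t]\to\mathcal C[t]_{\mathcal S}$ and Lemma 3.2 give a fibre sequence
$$E^{\rm rel}(\mathcal C[t])\to E^{\rm rel}(\mathcal C[t]_{\mathcal S})\xrightarrow{\ \partial'\ }E[q']\simeq E(\mathcal S).$$
By Lemma 2.2, $\partial'\tau=[t-f]_{q'}=\mathrm{id}$. So $\tau$ splits the sequence.

**(d)** By definition $\tau z=\mathbf t$. By (a), $\tau=-\iota\zeta$ on $\widetilde E(\mathcal S)$. Substituting these into (c) and using (b) gives the equivalence. The coordinates of $\tau$ are given by (a).

**(e)** The lifts are $\langle t-f\rangle$, $-\langle1-sf\rangle$ and $\langle t\rangle$. They satisfy (a) by Lemma 2.1. By the proofs of (b) and (c), the lifts of $-\zeta$ and $\tau$ split the fibre sequences
$$\Omega E(\mathcal C)\to\Omega E(\mathcal C[s]_{\mathcal S})\to\widetilde E(\mathcal S),\qquad\Omega E(\mathcal C[t])\to\Omega E(\mathcal C[t]_{\mathcal S})\to E(\mathcal S).\qquad∎$$

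## 4. Rings and spaces

### 4.1. Ring spectra

Let $\mathcal C=\mathrm{Perf}(R)$ and $\alpha=\mathrm{id}$. In this case $\tau$ and $\zeta$ will denote the lifts of part (e).

A functor out of $\mathcal C$ is an object with an $R$-action. Adding a natural endomorphism makes this an $R[s]$-action. Thus $\mathcal C[s]=\mathrm{Perf}(R[s])$, and likewise for $t$.

Take $\mathcal S=\mathrm{End}_R$. The quotient $\mathcal C[s]_{\mathcal S}$ is generated by the image of $R[s]$, and $R\{s\}$ is the endomorphism ring of this object. It is initial among ring spectra under $R[s]$ over which all the maps $1-sf$ are invertible. The same description applies to $R(t)$ and $t-f$.

If $R$ is an algebra over a commutative ring $k$, these quotients are $k$-linear, and the universal properties also hold among $k$-algebras.

The substitution $s\mapsto0$ gives a retraction $R\{s\}\to R$ that sends $1-sf$ to the identity. So (1) says that
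$$\zeta:\widetilde K_n(\mathrm{End}_R)\xrightarrow{\ \cong\ }\ker\big(K_{n+1}(R\{s\})\to K_{n+1}(R)\big).\tag{6}$$

**Lemma 4.1.** *If $R$ is connective, then $\mathrm{End}_R$ is generated as a thick subcategory by the objects $(R^r,f)$. Hence, in the universal properties above, it suffices to consider square matrices $f$ over $\pi_0R$.*

*Proof.* After a shift, assume that $X$ is connective of Tor-amplitude at most $m$. If $m=0$, then $X$ is projective and $(X,f)$ is a summand of some $(R^r,f\oplus0)$.

If $m>0$, choose $R^r\to X$ surjective on $\pi_0$, and lift $f$ up to a chosen homotopy to $R^r$. This gives a morphism of $\mathrm{End}_R$ whose fibre is connective of Tor-amplitude at most $m-1$. Now use induction. ∎

For an ordinary ring $A$ and $n\ge0$, the groups $K_n(\mathrm{End}_A)$ agree with those of the classical exact category, and the same holds with an $S$-torsion condition [KM, Prop. 6.7].

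By Lemma 4.1 and Higman's linearization of polynomial matrices, $A\{s\}$ is the derived Cohn localization of $A[s]$ at $\Sigma$. By [NR, Dw] it is connective with $\pi_0=\Sigma^{-1}A[s]$. It is discrete exactly when this ring is *stably flat*, that is, when $\mathrm{Tor}_m^{A[s]}(\Sigma^{-1}A[s],\Sigma^{-1}A[s])=0$ for all $m>0$.

### 4.2. The theorem of Klein and Malkiewich

Let $A,S,T$ be as in §1.1. Let $\mathcal S$ consist of the $(X,f)$ for which $t-f$ is invertible over $A[t]_S$.

The kernel of the central localization $\mathrm{Perf}(A[t])\to\mathrm{Perf}(A[t]_S)$ is generated by the modules $A[t]/(p)$, $p\in S$. These are the images under $j'$ of the companion matrices $C_p$. Since $j'$ is fully faithful, the $C_p$ generate $\mathcal S$. Row and column operations reduce $1-sC_p$ to $\mathrm{diag}(1,\dots,1,s^{\deg p}p(1/s))$. Hence
$$\mathcal C[t]_{\mathcal S}=\mathrm{Perf}(A[t]_S),\qquad\mathcal C[s]_{\mathcal S}=\mathrm{Perf}(A[s]_T).$$

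For $E=K$, the identity in Theorem A(e) is now [KM, Thm. 5.1]. The first equivalence in A(e) says that the zeta function gives a splitting of Grayson's form, as expected in [KM, Rem. A.2]. Formula (5) identifies it with minus the inverse of the boundary map for the projective line.

If $A$ is commutative and $S$ contains all monic polynomials, then $\mathcal S=\mathrm{End}_A$ by Lemma 4.1. In particular, for a field $\mathbb F$, our $\mathbb F(t)$ is the rational function field and $\mathbb F\{s\}=\mathbb F[s]_{(s)}$.

### 4.3. Spaces

Let $\varphi:Y\to Y$ be any self-map of a space. Let $\mathcal D$ be the category of compact parametrized spectra over $Y$. Take $\mathcal C=\mathcal D^{\rm op}$ and $\alpha=\varphi_!^{\rm op}$. Then $K(\mathcal C)$ is the nonconnective version of Waldhausen's $A(Y)$.

A finitely dominated space over $Y$, with a self-map covering $\varphi$, gives a map $\varphi_!X\to X$ on its fibrewise suspension spectrum $X$. This is an object of $\mathrm{End}(\mathcal C,\alpha)$. Theorem A therefore applies to all families of such self-maps, without linearization and without any acyclicity hypothesis.

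## 5. Proof of Theorem B

Fix $n\geq1$ and put $k=\mathbb Z[b]$. We regard differential graded (dg) algebras as ring spectra [Lu, §7.1.4].

For a perfect module $V$ over a ring spectrum $R$, there is a homomorphism
$$\lambda_V:\pi_n\mathrm{End}_R(V)\cong\pi_n(\mathrm{Aut}_R(V),\mathrm{id})\cong\pi_{n+1}B\mathrm{Aut}_R(V)\to K_{n+1}(R).$$
It is natural for exact functors and satisfies $\lambda_{V'\oplus V''}(\Phi\oplus0)=\lambda_{V'}(\Phi)$. For $V=R$ we write $\lambda:\pi_nR\to K_{n+1}(R)$.

### Step 1. Construction of the classes

Let $B=k\langle a,x,y,h\rangle$ be the dg algebra with $a,x,y$ in degree $0$, $h$ in degree $1$, and $dh=ba$. It maps to $A$ by $h\mapsto0$. Put
$$\omega=\sum_{m=0}^n(-1)^m(hx)^m\,a\,(xh)^{n-m}\,y\ \in B_n.$$
We have $d\big((hx)^nhy\big)=b\omega$. Since $b$ is a nonzerodivisor in $B$, it follows that $d\omega=0$.

The algebra $B$ is the coproduct of the cofibrant dg $k$-algebras $B'=k\langle a,h\rangle$, $k[x]$ and $k[y]$. This has the following consequence.

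> $(*)$ A homotopy class of $k$-algebra maps $B\to R$ is the same as a homotopy class of maps $B'\to R$ together with two elements of $\pi_0R$.

Let $\gamma:B\to B\{s\}$ be the map that is the canonical one on $B'$ and satisfies
$$\gamma(x)=(1-sx)^{-1},\qquad\gamma(y)=(1-sy)^{-1}.$$
For $p\in s\mathbb Z[s]$, define
$$\xi_p=\lambda\big(p\cdot\gamma_*[\omega]\big)\in K_{n+1}(B\{s\}).$$
This class is additive in $p$ and is killed by $s\mapsto0$.

**Claim.** *If $p\neq0$, the image of $\xi_p$ in $K_{n+1}(A\{s\})$ is nonzero.*

Steps 2–4 prove the claim.

### Step 2. Reduction to finite stages

Let $\bar B=B/(b)=\mathbb Z\langle a,x,y,h\rangle$, which has zero differential. For $M\geq1$, let $D_M$ be the quotient of $\bar B$ by the relations
$$hWh=0,\qquad hWa=aWh,$$
where $W$ ranges over the words in $x,y$ of length less than $M$, including the empty word. Put $D=\operatorname{colim}_MD_M$.

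**Lemma 5.1.** *If $\xi\in K_*(B\{s\})$ maps to zero in $K_*(A\{s\})$, then it maps to zero in $K_*(D_M\{s\})$ for some $M$.*

*Proof.* Let $k[e]$ be the Koszul algebra, with $|e|=1$, $e^2=0$ and $de=b$. Put $B[e]=B\otimes_kk[e]$ and $A[e]=A\otimes_kk[e]$.

Since $B$ is degreewise free over $k$, the projection $B[e]\to\bar B$ is a quasi-isomorphism. It has a section $\sigma$ as a map of dg rings, which fixes $a,x,y$ and sends $h$ to the cycle $h-ea$. The composite
$$\bar B\xrightarrow{\ \sigma\ }B[e]\to A[e]$$
sends $h$ to $-ea$, so it factors through $D$.

We check that $D\to A[e]$ is a quasi-isomorphism. As a $k$-module, $A$ is a sum of one copy of $k$ for each word in $x,y$, and one copy of $k/(b)$ for each word in $a,x,y$ that contains $a$. Hence $H_0(A[e])=\mathbb Z\langle a,x,y\rangle$, which is the degree zero part of $D$. The group $H_1(A[e])$ has as a basis the elements $eW$, where $W$ is a word containing $a$.

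In $D$, the relations allow $h$ to change places with the nearest $a$ whenever only $x$'s and $y$'s lie between them. So every word with two $h$'s is zero, and $D$ vanishes in degrees at least $2$. In degree $1$, $D$ is spanned by the words in which $h$ precedes every $a$. Up to sign, these words map bijectively to the basis of $H_1(A[e])$. This proves that $D\to A[e]$ is a quasi-isomorphism.

Let $\bar\xi\in K_*(\bar B\{s\})$ be the image of $\xi$. Then $\sigma_*\bar\xi$ equals the image of $\xi$ in $K_*(B[e]\{s\})$, because both project to $\bar\xi$ under an isomorphism. Therefore the image of $\bar\xi$ in
$$K_*(D\{s\})\cong K_*(A[e]\{s\})$$
is the image of $\xi$ under $B\to A\to A[e]$, which is zero.

Finally, $R\mapsto K_*(R\{s\})$ commutes with filtered colimits. This follows from (1), since $\mathrm{Perf}$, the formation of endomorphism categories, and $K$ all do. ∎

### Step 3. A representation of $D_M$

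Fix $M\ge1$ and $p\ne0$, and choose $N>\deg p+(n+1)M$. Put
$$Z=\mathbb Z[s]/(s^N),\qquad\Lambda=Z[\epsilon]/(\epsilon^2),\qquad|\epsilon|=n,$$
with zero differential. Spell out the word
$$c_1c_2\cdots c_\ell=(hx^M)^n\,a\,y^M .$$

Let $V$ be the graded free right $\Lambda$-module with basis $v_1,\dots,v_\ell$, where the degree of $v_m$ is the number of $h$'s among $c_{m+1},\dots,c_\ell$. Let the letters act by
$$c_mv_m=v_{m-1}\quad(2\le m\le\ell),\qquad c_1v_1=hv_1=v_\ell\,\epsilon,$$
and let every letter other than $c_m$ kill $v_m$. Then $a,x,y$ act in degree $0$. The letter $h$ acts in degree $1$, including on $v_1$, since $|v_1|=n-1$ and $|v_\ell|=0$.

A word can act nontrivially only if it occurs in $c_1\cdots c_\ell$ read cyclically. In this cyclic word, consecutive letters from $\{a,h\}$ are separated by exactly $M$ letters from $\{x,y\}$. So every monomial in the relations of $D_M$ acts as zero.

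We obtain a map of dg $k$-algebras $D_M[s]\to\Theta:=\mathrm{End}_\Lambda(V)$, with $b$ acting as zero. Since $s$ is central and nilpotent in $\Theta$, Lemma 4.1 extends it to
$$\rho:D_M\{s\}\to\Theta .$$
Together with the functor $-\otimes_\Theta V$, this gives a map $K(D_M\{s\})\to K(\Lambda)$. It carries the image of $\xi_p$ to $\lambda_V(\Phi)$, where $\Phi=p\cdot(\rho\gamma)_*[\omega]$.

By $(*)$, the composite $\rho\gamma:B\to\Theta$ is homotopic to the strict dg map
$$a\mapsto a,\qquad h\mapsto h,\qquad x\mapsto\sum_{r\ge0}s^rx^r,\qquad y\mapsto\sum_{r\ge0}s^ry^r.$$
We evaluate this map on $\omega$. A term with $m<n$ expands into words containing a subword $ax^rh$, and these act as zero. In the term $m=n$, every exponent of $x$ must equal $M$. Thus
$$\Phi=(-1)^n\,p\sum_{r=0}^Ms^{nM+r}\,(hx^M)^n\,a\,y^r .$$

The word $(hx^M)^nay^r$ sends $v_{\ell-M+r}$ to $v_\ell\epsilon$ and kills the other basis vectors. Let $V'\cong\Lambda^{M+1}$ be the summand spanned by $v_{\ell-M},\dots,v_\ell$, which all have degree $0$. Then $\Phi=\Phi'\oplus0$ for an endomorphism $\Phi'$ of $V'$, and
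$$\operatorname{tr}\Phi'=(-1)^n\,p\,s^{(n+1)M}\epsilon\neq0.\tag{7}$$

### Step 4. The determinant

The dg ring $\Lambda$ is the normalized chain algebra of the simplicial commutative ring $\Lambda_\bullet=Z\oplus K(Z,n)$, a trivial square-zero extension. A matrix over $\Lambda_\bullet$ is invertible exactly when it is invertible over $\pi_0\Lambda_\bullet=Z$. So the positive $K$-groups of $\Lambda$ are the homotopy groups of $BGL(\Lambda_\bullet)^+$ [W, §2.3].

The determinant $BGL(\Lambda_\bullet)\to BGL_1(\Lambda_\bullet)$ extends over the plus construction, because its target has abelian fundamental group. This gives
$$\det:K_{n+1}(\Lambda)\to\pi_n\Lambda=Z\epsilon .$$
For a matrix $\Psi$ with entries in a square-zero ideal, $\det(1+\Psi)=1+\operatorname{tr}\Psi$. Hence $\det\lambda_{V'}(\Phi')=\operatorname{tr}\Phi'$, which is nonzero by (7).

So $\xi_p$ has nonzero image in $K_{n+1}(D_M\{s\})$ for every $M$. By Lemma 5.1, the claim follows.

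### Step 5. End of the proof

Write $\xi_p^A$ for the image of $\xi_p$ in $K_{n+1}(A\{s\})$. By (6), there is a unique $\eta_p\in\widetilde K_n(\mathrm{End}_A)$ with $\zeta(\eta_p)=\xi^A_p$. By the claim,
$$H_n=\{\eta_p:p\in s\mathbb Z[s]\}$$
is a subgroup isomorphic to $s\mathbb Z[s]$, which is free abelian of infinite rank.

By construction, $\zeta(\eta_p)$ lies in $\lambda(\pi_nA\{s\})$. By Milnor's identity, $\tau(\eta_p)=-\iota\zeta(\eta_p)$ lies in $\lambda(\pi_nA(t))$.

A map to $\Gamma$ as in the theorem factors through $A\{s\}$ or $A(t)$, by Lemma 4.1. It therefore sends these classes into $\lambda(\pi_n\Gamma)=0$.

The claim also shows that $\pi_nA\{s\}\ne0$. By §4.1, $\Sigma^{-1}A[s]$ is not stably flat. ∎

## 6. Proof of Theorem C

We use two published theorems.

* **Gabber** [Ga]: if $(R,I)$ is a henselian pair and $m$ is invertible in $R$, then $K_*(R;\mathbb Z/m)\cong K_*(R/I;\mathbb Z/m)$ in nonnegative degrees.
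* **Geisser and Levine** [GL]: the $K$-groups of a field of characteristic $p>0$ have no $p$-torsion.

The map $\hat\zeta$ is $\zeta$ followed by the map induced by $\mathbb F[s]_{(s)}\to\mathbb F[[s]]$. By Theorem A(e) and §4.2, the map
$$\tau=-\iota\zeta:\widetilde K_n(\mathrm{End}_{\mathbb F})\to K_{n+1}(\mathbb F(t))$$
is injective.

Suppose $\hat\zeta(\eta)=0$. Then $\tau(\eta)$ vanishes in the extension field $\mathbb F((s))$ of $\mathbb F(t)$, where $s=t^{-1}$. Since $K$-theory commutes with filtered colimits, it vanishes in a finitely generated $\mathbb F(t)$-subalgebra. Dividing by a maximal ideal, it vanishes in a finite field extension of $\mathbb F(t)$. The transfer shows that $\tau(\eta)$ has finite order, and hence so does $\eta$.

Conversely, suppose $\eta$ has finite order $m$. Then $\tau(\eta)$ also has order $m$, so $m$ is invertible in $\mathbb F$ by Geisser–Levine. The class $\hat\zeta(\eta)$ lies in the kernel of the split surjection $K_{n+1}(\mathbb F[[s]])\to K_{n+1}(\mathbb F)$. By Gabber's theorem this kernel is uniquely $m$-divisible. Hence $\hat\zeta(\eta)=0$. ∎

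**Example.** The family in [KM, §8.2] with monodromy $Q=\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)$ represents, up to sign, the class of the automorphism $Q$ of $(\mathbb Q^2,Q)$. This class lies in $\widetilde K_1(\mathrm{End}_{\mathbb Q})$ because $\det Q=1$, and it has finite order because $Q^6=1$. Klein and Malkiewich show that its torsion in $K_2(\mathbb Q(t))$ is nonzero. By Theorem C, its zeta function in $K_2(\mathbb Q[[s]])$ is zero.
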